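\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Translated points and the Borsuk--Ulam theorem]
{Translated points on spheres and projective spaces\\ via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Sandon's theorem that a contactomorphism of
$\R P^{2n-1}$ contact isotopic to the identity has at least $2n$ translated
points. It uses one explicit function on a space of polygons, and its only
topological ingredient is the Borsuk--Ulam theorem. The companion statement,
that a generic such contactomorphism of $S^{2n-1}$ has at least two translated
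points, is false for $n\geq2$, as Cant showed. We give a one-formula version
of his counterexample, and prove that in the non-degenerate case the number of
translated points is even.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\alpha$ be a contact form on a manifold, and let $\phi$ be a
contactomorphism, so that $\phi^{\ast}\alpha=e^g\alpha$ for some function $g$.
A \textbf{translated point} of $\phi$ is a zero $q$ of $g$ whose Reeb orbit
contains $\phi(q)$. We work with the form $\alpha=x\,dy-y\,dx$ on the unit
sphere $S^{2n-1}\subset\C^n$, and with the form that it induces on
$\R P^{2n-1}$.

The main theorem of Sandon \cite{San} makes two assertions about
contactomorphisms contact isotopic to the identity: on $S^{2n-1}$ a generic
one has at least $2$ translated points, and on $\R P^{2n-1}$ every one has at
least $2n$. Here generic means that all translated points are non-degenerate.
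\emph{The first assertion is false for $n\geq2$}, and so cannot be proved as
stated. Gootjes-Dreesbach \cite{GD} found a gap in its proof, and Cant
\cite{Cant} constructed counterexamples. We prove the second assertion in
full, and we correct the first as follows.

\begin{thm}\label{main}
Let $n\geq1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If all translated points of a contactomorphism of $S^{2n-1}$ are
non-degenerate, then their number is even; thus there are at least $2$ as soon
as there is one. For $n=1$ there are always at least $2$. For $n\geq2$ the
contactomorphisms without translated points form a non-empty
$\mathcal{C}^1$-open subset of those contact isotopic to the identity.
\item If a contactomorphism of $\R P^{2n-1}$ is contact isotopic to the
identity, then it has at least $2n$ translated points.
\end{enumerate}
\end{thm}

The existence of one translated point in (ii) follows from a theorem of
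Ekeland and Hofer \cite{EH}. Sandon's proof of the bound $2n$ builds on work
of Givental \cite{Giv} and Th\'eret \cite{Th}. One composes $\phi$ with the
Reeb flow, chooses a monotone family of generating functions, and shows that
the cohomological index of their sublevel sets grows by exactly $2n$ in one
period. This requires a normal form for quadratic generating functions, a
Maslov index computation, and the additivity of the cohomological index under
projective joins. The extensions to lens spaces by Granja, Karshon, Pabiniak
and Sandon \cite{GKPS} and by Allais \cite{Al} follow the same scheme, and
also give information on the time-shifts, which we do not study. For Floer
theoretic approaches to related questions see \cite{CKZ,GZ}.

Our proof of (ii) needs none of these tools, because it never computes an
index. We lift $\phi$ to $\C^n$ and cut the lift into $k$ small steps. We then
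consider closed polygons with $k$ sides reserved for these steps and $K$
further sides reserved for the Reeb flow. Their action defines an even
function on $S^{2nK-1}\times\R^{2nk}$. By the Borsuk--Ulam theorem this
function has at least $2nK-2nk$ pairs of critical points, while each
translated point accounts for at most $K$ pairs. The number $\nu$ of
translated points therefore satisfies
\[
K\nu\;\geq\;2nK-2nk .
\]
Since $k$ is fixed and $K$ can be taken as large as we like, $\nu\geq2n$.

Several ideas are borrowed. The discrete action comes from Chaperon's method
of broken geodesics \cite{Ch} and from \cite{Giv,Th}. We use it in the form
given by Allais \cite{Al}, whose argument is the closest to ours; he takes
seven rotation steps and works over two periods of the Reeb flow. Treating the
rotation as a Lagrange multiplier, and counting over many periods so that a
bounded error becomes harmless, are ideas from the proof of the Arnold
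conjecture for $\C P^n$ by Fortune and Weinstein \cite{FW,F}. Our critical
point estimate (Proposition \ref{bu}) is an instance of the classical
Lusternik--Schnirelmann theory of even functions (see \cite{Ra}), and we prove
it directly. What we add is the observation that, when the number of rotation
steps is large, this crude estimate already gives the sharp bound.

Section \ref{bg} lifts the problem to $\C^n$, and Section \ref{gf} constructs
the action. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections
\ref{S} and \ref{RP}, which are independent of each other.

\section{Preliminaries}\label{bg}

Let $\langle\cdot,\cdot\rangle$ be the real scalar product on $\C^n$, and put
$\omega(v,v')=\langle iv,v'\rangle$. The form $\alpha=x\,dy-y\,dx$ is given on
all of $\C^n$ by $\alpha_z(v)=\omega(z,v)$. Its Reeb flow on the sphere is
$q\mapsto e^{it}q$.

The \emph{lift} of a contactomorphism $\phi$ of $S^{2n-1}$ is the
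homeomorphism $\Phi$ of $\C^n$ defined by
\[
\Phi(rq)=r\,e^{-g(q)/2}\,\phi(q),\qquad r\geq0,\quad |q|=1 .
\]
It is positively homogeneous of degree $1$ and restricts to a diffeomorphism
of $\C^n\smallsetminus\{0\}$. In polar coordinates $\alpha$ is $r^2$ times its
restriction to the sphere, so $\Phi^{\ast}\alpha=\alpha$ away from the origin.
Moreover
\begin{equation}\label{tp}
q\text{ is a translated point of }\phi\quad\Longleftrightarrow\quad
\Phi(q)=e^{it}q\ \text{ for some }t\in\R .
\end{equation}
As in \cite{San}, such a point is \emph{non-degenerate} if no non-zero
$v\in T_qS^{2n-1}$ satisfies both $e^{-it}d\phi_q(v)=v$ and $dg_q(v)=0$. For
$v$ tangent to the sphere we have
$e^{-it}d\Phi_q(v)=e^{-it}d\phi_q(v)-\frac12dg_q(v)\,q$. Non-degeneracy thus
means that $e^{-it}d\Phi_q$ fixes no non-zero vector of $T_qS^{2n-1}$.

Now let $\phi_t$, $t\in[0,1]$, be a contact isotopy of $\R P^{2n-1}$ from the
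identity to $\phi$. It is covered by a contact isotopy of the sphere that
starts at the identity and consists of odd maps. Let $\Phi_t$ be their lifts,
and put $\Phi=\Phi_1$. These maps commute with multiplication by every real
number. By \eqref{tp}, the translated points of $\phi$ are the real lines
$\R z$, $z\neq0$, such that $\Phi(z)=\mu z$ for some $\mu\in S^1$. The number
$\mu$ depends only on the line, and we call it the \emph{phase} of the
translated point.

The differential of $\Phi_s\circ\Phi_t^{-1}$ at $z\neq0$ depends only on
$(s,t,z/|z|)$, does so continuously, and is the identity when $s=t$. Hence for
a sufficiently large \emph{even} integer $k$ the maps
$\sigma_j=\Phi_{j/k}\circ\Phi_{(j-1)/k}^{-1}$ satisfy
$\|d\sigma_j-\id\|\leq1$ away from the origin. Integrating along segments, we
obtain
\begin{equation}\label{steps}
\Phi=\sigma_k\circ\cdots\circ\sigma_1,\qquad
\text{with each }\sigma_j-\id\text{ being $1$-Lipschitz on }\C^n .
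\end{equation}

\section{Generating functions on polygons}\label{gf}

We keep the notation of \eqref{steps}. A function $f$ on a Euclidean space
will be called \emph{conical} if it is $\mathcal{C}^1$, has Lipschitz
gradient, and satisfies $f(sx)=s^2f(x)$ for all $s\in\R$. In particular a
conical function is even.

\begin{lemma}\label{small}
For $j=1,\dots,k$ there is a conical function $f_j$ on $\C^n$ such that, for
all $z,z'\in\C^n$,
\[
z'=\sigma_j(z)\quad\Longleftrightarrow\quad
z'-z=i\,\nabla f_j\Big(\frac{z+z'}{2}\Big).
\]
\end{lemma}

\begin{proof}
The map $m=\frac12(\id+\sigma_j)$ differs from the identity by a
$\frac12$-Lipschitz map. By the contraction principle it is a bijection of
$\C^n$ with Lipschitz inverse, and it is a diffeomorphism away from the
origin. Write $Z=\sigma_j(z)$ and $w=m(z)$, and define
$f_j(w)=\frac12\,\omega(z,Z)$. Then $f_j(sw)=s^2f_j(w)$ for all $s\in\R$. Away
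from the origin $\sigma_j$ preserves $\alpha$, that is,
$\omega(Z,dZ)=\omega(z,dz)$. Therefore
\[
\omega(dw,Z-z)=\tfrac12\,\omega(dz+dZ,Z-z)
=\tfrac12\big(\omega(dz,Z)+\omega(z,dZ)\big)=df_j ,
\]
which says that $i\,\nabla f_j(w)=Z-z$. This holds at the origin too, since
$f_j(w)=O(|w|^2)$. It shows that $\nabla f_j$ is Lipschitz, and it proves the
direct implication. The converse follows because $m$ is onto and a pair of
points is determined by its midpoint and its difference.
\end{proof}

Let $K$ be an \emph{odd} positive integer and put $\ell=k+K$. Consider closed
polygons in $\C^n$ with vertices $z_1,\dots,z_\ell$, indexed modulo $\ell$,
and let $w_j=\frac12(z_j+z_{j+1})$ be the midpoints of the sides. Since $\ell$
is odd, only the zero polygon has all its midpoints at the origin. So the
$w_j$ are linear coordinates on the space of polygons. We group them as
\[
u=(w_{k+1},\dots,w_\ell)\in\R^{2nK},\qquad
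\eta=(w_1,\dots,w_k)\in\R^{2nk},
\]
and we define the \emph{action} to be the conical function
\[
F(u,\eta)=\sum_{j=1}^kf_j(w_j)-\frac12\sum_{j=1}^\ell\omega(z_j,z_{j+1}).
\]
The differential of $\frac12\sum\omega(z_j,z_{j+1})$ is
$\frac12\sum\omega(dz_j,z_{j+1}-z_{j-1})=\sum\omega(dw_j,z_{j+1}-z_j)$. Hence
\begin{equation}\label{grad}
\nabla_{w_j}F=
\begin{cases}
i(z_{j+1}-z_j)+\nabla f_j(w_j)&\text{if }1\leq j\leq k,\\
i(z_{j+1}-z_j)&\text{if }k<j\leq\ell .
\end{cases}
\end{equation}
By Lemma \ref{small},
\begin{equation}\label{fibre}
\nabla_\eta F=0\quad\Longleftrightarrow\quad
z_{j+1}=\sigma_j(z_j)\ \text{ for }j=1,\dots,k,
\end{equation}
and in this case $z_{k+1}=\Phi(z_1)$.

\begin{lemma}\label{count}
Suppose that $\phi$ has exactly $\nu<\infty$ translated points, none of which
has phase $-1$. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\nabla_\eta F(0,\eta)\neq0$ for all $\eta\neq0$;
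\item the restriction of $F$ to $\{|u|=1\}$ has at most $K\nu$ antipodal pairs
of critical points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u=0$ then $z_{j+1}=-z_j$ for $k<j\leq\ell$. If also $\nabla_\eta F=0$,
then $z_1=z_{\ell+1}=(-1)^K\Phi(z_1)=-\Phi(z_1)$. As $-1$ is not a phase,
$z_1=0$. So all the vertices vanish, and $\eta=0$.

(b) At a critical point we have $\nabla_\eta F=0$ and $\nabla_uF=2\lambda u$
for some $\lambda\in\R$. By \eqref{grad} the second equation reads
$i(z_{j+1}-z_j)=\lambda(z_j+z_{j+1})$, that is,
\begin{equation}\label{rot}
z_{j+1}=\zeta z_j\quad\text{for }k<j\leq\ell,\qquad\text{where }\
\zeta=\frac{i+\lambda}{i-\lambda}\in S^1 .
\end{equation}
By \eqref{fibre} and \eqref{rot}, the polygon is determined by $z_1$ and
$\zeta$, we have $z_1\neq0$, and $z_1=\zeta^K\Phi(z_1)$. Thus $\R z_1$ is a
translated point with phase $\zeta^{-K}$. There are $\nu$ possibilities for
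this line and, for each of them, at most $K$ possibilities for $\zeta$. The
line and $\zeta$ determine the polygon up to a real factor, and the condition
$|u|=1$ determines that factor up to sign.
\end{proof}

\section{Translated points on $S^{2n-1}$}\label{S}

In this section we prove Theorem \ref{main}(i).

Suppose first that all translated points of a contactomorphism $\phi$ of
$S^{2n-1}$ are non-degenerate. By \eqref{tp} they are in bijection with the
zeros of the map
\[
E:S^{2n-1}\times\R/2\pi\Z\longrightarrow\C^n,\qquad
E(q,t)=e^{-it}\Phi(q)-q .
\]
At a zero $(q,t)$ put $A=e^{-it}d\Phi_q$, so that $dE(v,s)=Av-v-s\,iq$. The
linear map $A$ preserves $\omega$, and $Aq=q$ by homogeneity. Hence
$\omega(q,Av-v)=0$, and so $\omega\big(q,dE(v,s)\big)=-s$. If $dE(v,s)=0$ it
follows that $s=0$, and then $v=0$ by non-degeneracy. Thus $0$ is a regular
value of $E$. A map from a closed $2n$-manifold to $\R^{2n}$ has degree $0$
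modulo $2$, so the number of zeros is finite and even.

If $n=1$ the circle is a single Reeb orbit, so all zeros of $g$ are translated
points. Since $\int e^g\alpha=\int\alpha$, the function $g$ either vanishes
identically or takes both signs. In both cases it has at least two zeros.

Finally let $n\geq2$. We follow the idea of Cant \cite{Cant}, who credits the
use of the maps $\psi_a$ below to Shelukhin and refers for them to \cite{EKP};
we only replace his conjugation and iteration by an explicit choice. For
$-1<a<1$ and $b=\sqrt{1-a^2}$ put
\[
\psi_a(z)=\frac{(z_1+a,\;bz_2,\;\dots,\;bz_n)}{1+az_1}.
\]
This map is holomorphic near the closed unit ball, and its inverse is
$\psi_{-a}$. The function $\beta(z)=1-|z|^2$ satisfies
$\beta\circ\psi_a=b^2|1+az_1|^{-2}\beta$. Since
$\alpha(v)=\frac12\,d\beta(iv)$, the maps $\psi_a$ restrict to
contactomorphisms of the sphere with
$\psi_a^{\ast}\alpha=b^2|1+az_1|^{-2}\alpha$, and $\psi_0$ is the identity.
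Take $a=\frac{24}{25}$ and compose with the exchange of the first two
coordinates, which belongs to the connected group $U(n)$. We obtain a
contactomorphism
\[
\phi(z)=\frac{(7z_2,\;25z_1+24,\;7z_3,\;\dots,\;7z_n)}{25+24z_1},
\qquad e^{g(z)}=\frac{49}{|25+24z_1|^2},
\]
which is contact isotopic to the identity.

Suppose that $g(z)=0$. Then $|25+24z_1|=7$, so $|z_1|\geq\frac34$ and
$|z_2|^2\leq\frac7{16}<|z_1|^2$. The first coordinate of $\phi(z)$ has modulus
$|z_2|<|z_1|$, whereas the Reeb flow preserves the modulus of each coordinate.
So $\phi$ has no translated points. The absence of translated points is a
$\mathcal{C}^1$-open condition, because it says that $E$ has no zero on its
compact domain. This completes the proof of (i).

\section{Translated points on $\R P^{2n-1}$}\label{RP}

We use the Borsuk--Ulam theorem in the following form: \emph{a continuous odd
map $S^{M-1}\to\R^m$ with $m<M$ has a zero.}

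\begin{prop}\label{bu}
Let $M,N\geq1$, and let $F(u,\eta)$ be a conical function on $\R^M\times\R^N$
such that $\nabla_\eta F(0,\eta)\neq0$ for all $\eta\neq0$. Then the
restriction of $F$ to $X=S^{M-1}\times\R^N$ has at least $M-N$ antipodal pairs
of critical points.
\end{prop}

\begin{proof}
Let $G$ be the gradient of $F|_X$. It is odd and locally Lipschitz, and it
grows at most linearly. So $-G$ has a complete continuous flow $\gamma_t$,
consisting of odd maps. By homogeneity $|\nabla_\eta F(0,\eta)|\geq c|\eta|$
for some $c>0$. If $L$ is a Lipschitz constant of $\nabla F$, we get
$|G|\geq|\nabla_\eta F|\geq c|\eta|-L$ on $X$. Consequently $|G|$ is bounded
below by a positive constant outside any neighborhood of the critical set.

Suppose that the critical points are $\pm p_1,\dots,\pm p_r$, where $r\geq0$
and $N+r<M$. Put $B_j=\{x\in X:|x-p_j|<\varepsilon\}$. We claim that, for
small $\varepsilon$, no trajectory meets both $B_j$ and $-B_j$. Indeed, choose
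$\rho>0$ such that distinct critical points are more than $2\rho$ apart, and
$a>0$ such that $|G|\geq a$ on the shell $\rho\leq|x-p_j|\leq2\rho$. Along a
trajectory that crosses this shell, $F$ drops by at least $a\rho$. If
$\varepsilon<\rho$, any trajectory meeting both $B_j$ and $-B_j$ must cross
the shell between the two visits. But $F$ is even, so for small $\varepsilon$
its values on $B_j\cup-B_j$ differ by less than $a\rho$. This proves the
claim. Fix such an $\varepsilon$ for all $j$, and choose $\delta>0$ such that
$|G|\geq\delta$ outside the sets $\pm B_j$.

The function
\[
h_j(x)=\max\{\varepsilon-|x-p_j|,0\}-\max\{\varepsilon-|x+p_j|,0\}
\]
is odd, positive on $B_j$, negative on $-B_j$, and zero elsewhere. For $T>0$
consider the continuous odd map $S^{M-1}\to\R^N\times\R^r$ given by
\[
u\longmapsto\Big(\eta\big(\gamma_T(u,0)\big),\
\int_0^Th_1\big(\gamma_t(u,0)\big)\,dt,\ \dots,\
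\int_0^Th_r\big(\gamma_t(u,0)\big)\,dt\Big),
\]
where $\eta(\cdot)$ denotes the $\R^N$-component. By the Borsuk--Ulam theorem
it vanishes at some $u$. The trajectory $\gamma_t(u,0)$, $0\leq t\leq T$, then
starts and ends on $\Sigma=S^{M-1}\times\{0\}$. By the claim no $h_j$ changes
sign along it, so the vanishing of the integrals means that it avoids all the
sets $\pm B_j$. Therefore
\[
\delta^2\,T\;\leq\;\int_0^T\big|G\big(\gamma_t(u,0)\big)\big|^2dt
\;=\;F(u,0)-F\big(\gamma_T(u,0)\big)\;\leq\;\max_\Sigma F-\min_\Sigma F .
\]
This is impossible for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\phi$ be the time-$1$ map of a contact isotopy $\phi_t$ of $\R P^{2n-1}$
starting at the identity. We may assume that the number $\nu$ of its
translated points is finite. Replacing $\phi_t$ by $e^{i\theta t}\phi_t$
leaves the translated points of the time-$1$ map unchanged and multiplies
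their phases by $e^{i\theta}$. So we may also assume that no phase equals
$-1$.

Fix a decomposition \eqref{steps} into $k$ steps, choose an odd integer
$K>2nk$, and let $F$ be the action of Section \ref{gf}. By Lemma
\ref{count}(a), Proposition \ref{bu} applies with $M=2nK$ and $N=2nk$.
Comparing it with Lemma \ref{count}(b) gives $K\nu\geq2nK-2nk$, so
\[
\nu\;\geq\;2n-\frac{2nk}{K}\;>\;2n-1 .
\]
Since $\nu$ is an integer, $\nu\geq2n$.
\end{proof}

\end{document}
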